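\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage[top=30truemm,bottom=30truemm,left=20truemm,right=20truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
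\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\kk}{\Bbbk}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tA}{\widetilde{A}}

\title{Quantum Groups from Quivers with Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We realize the quantum enveloping algebra of an arbitrary symmetrizable Kac--Moody algebra
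in Hall algebras of quivers with multiplicities, that is, of the algebras of Geiss--Leclerc--Schr\"oer.
The quantum Serre relations fail there, but they are restored, and no further relations appear,
once the modules of non-integral rank are set to zero.
In finite type the reflection functors produce PBW bases.
\end{abstract}

\subsection*{Keywords}
GLS algebra, Hall algebra, Quantum group, Nearby cycles, Reflection functor

\section{Introduction}

Consider a finite quiver $\sQ$ without oriented cycles, each of whose vertices $i \in I$
carries a positive integer $d_i$.
Such a \emph{quiver with multiplicities} $(\sQ,\bd)$ determines a generalized Cartan matrix $\bC$
with symmetrizer $\bd$, and every symmetrizable matrix, with every symmetrizer, arises in this way.
In \cite{GLS1}, Geiss--Leclerc--Schr\"oer attached to it a finite dimensional algebra $A$,
whose modules have a module over $R_i=\kk[\epsilon]/(\epsilon^{d_i})$ at each vertex $i$.

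The quiver schemes of Hausel--Wong--Wyss~\cite{HWW} are Hamiltonian reductions of
the cotangent bundles of the spaces of locally free $A$-modules,
and Terada--Yamakawa~\cite{TY} constructed reflection functors between them.
The motivation stated in \cite{TY} is the expectation that this geometry should reflect
the Kac--Moody algebra of type $\bC$ and its quantum enveloping algebra, as that of ordinary quivers does.

For the Kac--Moody algebra much is now known.
Let $E_i$ be the $A$-module $R_i$ placed at the vertex $i$.
Over $\C$, the $E_i$ generate the enveloping algebra $U(\mathfrak{n})$ under convolution of constructible functions;
this was proved in \cite{GLS3} for finite type, and recently by Fei~\cite{Fei} in general.
The crystals of $U(\mathfrak{n})$ and of the integrable highest weight modules
were constructed in \cite{GLS4} and by Hoskins--Jackson--Vernet~\cite{HJV}.
These results see only the classical limit and the crystal limit of the quantum group.
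To see the quantum group itself one should count points over a finite field, following
Ringel~\cite{Rin1}, Green~\cite{Gre} and Bridgeland~\cite{Bri}.
However, $A$ is not hereditary, and Fan~\cite{Fan} observed, for constant multiplicities,
that in the Hall algebra of locally free modules the quantum Serre relations fail
and Green's coproduct is not a homomorphism (see also Example~\ref{exa:fail}).

The aim of this paper is to show that the theorems of Ringel, Green and Bridgeland nevertheless extend to
quivers with multiplicities. The point is to use \emph{all} modules, locally free or not.
Let $\kk$ be the field with $q$ elements and put $v=\sqrt{q}$.
Define the rank of an $A$-module $M$ by
\[
   \rk M=(\dim_\kk M_i/d_i)_{i \in I} \in \Q^I,
\]
and let $\oH(A)$ be the quotient of the Hall algebra of $A$ by the ideal generated by
the modules whose rank is not in $\Z^I$, with the product twisted by the Euler form.
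Put $N=\operatorname{lcm}(d_i)_{i \in I}$. In the three theorems below we assume that
\begin{equation}\label{eq:ass}
   \text{$q \equiv 1 \pmod N$, or the two ends of each arrow have equal or coprime multiplicities.}
\end{equation}
For any $(\sQ,\bd)$ this holds for infinitely many $q$, which is enough to obtain the generic
form of the first theorem (Remark~\ref{rem:generic}).
In finite type with the minimal symmetrizer it holds for all $q$.

Our first main result concerns the positive part $U_v^+$ of the quantum enveloping algebra $U_v$ of type $\bC$,
with Chevalley generators $u_i$.

\begin{thm}[see Section~\ref{sec:sp}]\label{thm:A}
   There is an injective algebra homomorphism
   \[
      \Theta \colon U_v^+ \to \oH(A); \quad u_i \mapsto \frac{[E_i]}{q^{d_i}-1}.
   \]
   Moreover, there is an algebra homomorphism $\oH(A) \to U_v^+$ which is left inverse to $\Theta$.
\end{thm}

In particular, $U_v^+$ is a quotient of the twisted Hall algebra of locally free modules,
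and every relation among the $[E_i]$ in that algebra is a consequence of the quantum Serre relations.

Our second main result describes the role of the reflection functors $F_i^\pm$ of \cite{GLS1}.

\begin{thm}[see Section~\ref{sec:refl}]\label{thm:B}
   Let $s_{i_1} \cdots s_{i_r}$ be a reduced expression adapted to $\sQ$, and put
   $M_k=F_{i_1}^- \cdots F_{i_{k-1}}^-(E_{i_k})$. Then the classes
   \[
      [M_1^{\oplus a_1} \oplus \cdots \oplus M_r^{\oplus a_r}] \in \oH(A) \quad (a_1,\dots,a_r \geq 0)
   \]
   lie in $\Theta(U_v^+)$. If $\bC$ is of finite type and $s_{i_1} \cdots s_{i_r}$ is the longest element,
   they form a basis of $\Theta(U_v^+)$, which is a PBW basis up to scalars.
\end{thm}

Our third main result gives the whole quantum group.
Let $\cD(A)$ be the algebra obtained in the same way from $\Z/2$-graded complexes of $A$-modules,
with the usual relations imposed on the acyclic complexes $E_i \xrightarrow{\sim} E_i$
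(Definition~\ref{def:D}).

\begin{thm}[see Section~\ref{sec:cx}]\label{thm:C}
   There is an injective algebra homomorphism $U_v \to \cD(A)$ sending the Chevalley generators to
   multiples of the complexes $E_i$ concentrated in degree $0$ and $1$,
   and the Cartan generators to the acyclic complexes $E_i \xrightarrow{\sim} E_i$.
\end{thm}

The relations of the quantum group follow from factorization identities of the kind used by Reineke~\cite{Rei}.
The difficulty is to show that the quotients do not collapse.
For this we deform $A$ to a species, and carry linear forms from the Hall algebra of the species to that of $A$
by nearby cycles. This respects products because nearby cycles commute with hyperbolic restriction
(Braden~\cite{Bra}, Richarz~\cite{Ric}), a mechanism familiar from Donaldson--Thomas theory~\cite{KS}.
A deformation of $A$ to a species over a power series field appears in \cite{GLSR}, and
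Fei~\cite{Fei} used it to take traces of monodromy on flag varieties.
Discarding classes of trace zero, as we do in Lemma~\ref{lem:sim}, goes back to Lusztig~\cite[Chapter~11]{Lus}
and is also used in \cite{Fei}.

In Section~\ref{sec:hall} we define the Hall algebras, recall the theorem of Ringel and Green for species,
and prove the quantum Serre relations.
Sections~\ref{sec:sp}, \ref{sec:refl} and \ref{sec:cx} contain the proofs of the three theorems, in that order.

All modules are finite dimensional over $\kk$, and $\kk_n$ denotes the extension of $\kk$ of degree $n$.

\section{Hall algebras}\label{sec:hall}

In this section we introduce the algebra $\oH(A)$ and construct the homomorphism $\Theta$.

\subsection{Preliminaries}\label{subsec:pre}

Write $\sQ=(I,\Omega,s,t)$ and put $d_h=\gcd(d_{s(h)},d_{t(h)})$ for $h \in \Omega$.
Let $(\alpha_i)_{i \in I}$ be the standard basis of $\Z^I$, and define
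\[
   \langle x,y \rangle=\sum_{i \in I} d_i x_i y_i-\sum_{h \in \Omega}\frac{d_{s(h)}d_{t(h)}}{d_h}\,x_{s(h)}y_{t(h)},
   \quad (x,y)=\langle x,y \rangle+\langle y,x \rangle, \quad c_{ij}=\frac{(\alpha_i,\alpha_j)}{d_i}.
\]
Then $\bC=(c_{ij})$, and the simple reflections are $s_i(x)=x-\sum_j c_{ij}x_j\alpha_i$.
Put $q_i=q^{d_i}$ and $v_i=v^{d_i}$.
The $\C$-algebra $U_v^+$ is generated by $u_i$ ($i \in I$) subject to the quantum Serre relations
\begin{equation}\label{eq:serre}
   \sum_{m+n=1-c_{ij}}(-1)^m \begin{bmatrix} m+n \\ m \end{bmatrix}_{v_i} u_i^m u_j u_i^n=0 \quad (i \neq j),
\end{equation}
where the brackets are the symmetric quantum binomial coefficients.
The algebra $U_v$ is generated by two families $u_i^+$, $u_i^-$, each satisfying \eqref{eq:serre},
and commuting invertible elements $K_i$, with
\[
   K_i u_j^\pm=v^{\pm(\alpha_i,\alpha_j)}u_j^\pm K_i, \quad
   [u_i^+,u_j^-]=\delta_{ij}\frac{K_i-K_i^{-1}}{v_i-v_i^{-1}}.
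\]

For an end $i$ of an arrow $h$, we embed $R_h=\kk[\epsilon]/(\epsilon^{d_h})$ into $R_i$ by
$\epsilon \mapsto \epsilon^{d_i/d_h}$.
An \emph{$A$-module} $M$ consists of $R_i$-modules $M_i$ ($i \in I$) and
$R_h$-linear maps $M_{s(h)} \to M_{t(h)}$ ($h \in \Omega$).
It is \emph{locally free} if each $M_i$ is free over $R_i$.

Assume \eqref{eq:ass}. Then there are monic irreducible polynomials $p_d \in \kk[x]$ of degree $d$ ($d \mid N$)
and, for each end $i$ of each arrow $h$, a monic polynomial $g_{h,i}$ such that
\[
   p_{d_i}=p_{d_h} \circ g_{h,i}.
\]
Indeed, if $q \equiv 1 \pmod N$, take $p_d=x^d-\xi$ with $\xi$ a generator of $\kk^\times$
(it is irreducible by Kummer theory) and $g_{h,i}=x^{d_i/d_h}$.
In the other case take any $p_d$ with $p_1=x$, and put $g_{h,i}=x$ if $d_h=d_i$,
$g_{h,i}=p_{d_i}$ if $d_h=1$.

Add a loop $\epsilon_i$ to $\sQ$ at each vertex, and let $A_\tau$ be the quotient of the path algebra by the relations
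\begin{equation}\label{eq:family}
   \tau^N p_{d_i}(\tau^{-N/d_i}\epsilon_i)=0, \qquad
   \tau^{N/d_h}g_{h,j}(\tau^{-N/d_j}\epsilon_j)\,h=h\,\tau^{N/d_h}g_{h,i}(\tau^{-N/d_i}\epsilon_i)
   \quad (h \colon i \to j).
\end{equation}
They are polynomial in the parameter $\tau$, and homogeneous for
$\deg\tau=1$, $\deg\epsilon_i=N/d_i$, $\deg h=0$. We have $A_0=A$.
The $A_1$-modules are described in the same way as the $A$-modules, with $R_i$, $R_h$ now denoting the \emph{fields}
$\kk[x]/(p_{d_i})$, $\kk[x]/(p_{d_h})$ and the embedding given by $g_{h,i}$.
Thus $A_1$ is the tensor algebra of a species. It is hereditary, and its Euler form on rank vectors is
$\langle\ ,\ \rangle$. We denote its simple modules by $S_i$.
If $n \equiv 1 \pmod N$, the $p_d$ stay irreducible over $\kk_n$, so all this also applies to $A_1 \otimes \kk_n$.
In particular, \emph{every module over $A_1 \otimes \kk_n$ has integral rank} (dimensions being taken over $\kk_n$).

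Let $\tA_\tau$ be the algebra whose modules are the $\Z/2$-graded complexes
\[
   M=(\partial^0 \colon M^0 \to M^1,\ \partial^1 \colon M^1 \to M^0), \quad \partial^1\partial^0=0, \quad \partial^0\partial^1=0,
\]
of $A_\tau$-modules. It is also given by a quiver with homogeneous relations, the differentials having degree $0$.
We put $\rk M=(\rk M^0,\rk M^1)$ and extend the Euler form by
$\langle (x^0,x^1),(y^0,y^1) \rangle=\langle x^0,y^0 \rangle+\langle x^1,y^1 \rangle$.
From now on $B_\tau$ stands for either $A_\tau$ or $\tA_\tau$.

\subsection{Hall algebras and the theorem of Ringel--Green}

For $\tau \in \{0,1\}$, the Hall algebra $\cH(B_\tau)$ is the $\C$-vector space
with basis the isomorphism classes of $B_\tau$-modules and product
\[
   [M][M']=\frac{1}{\lvert \Hom(M,M') \rvert}\sum_{\xi \in \Ext^1(M,M')}[L_\xi],
\]
where $L_\xi$ is the middle term of $\xi$. It is associative and graded by rank.
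For a class $\cW$ of modules, put $\one_\cW=\sum_{[M] \in \cW}[M]/\lvert \Aut M \rvert$,
an element of the completion with respect to the grading.
By Riedtmann's formula, the coefficient of $[L]/\lvert \Aut L \rvert$ in $\one_\cW \one_{\cW'}$
is the number of submodules $L' \subset L$ with $L/L' \in \cW$ and $L' \in \cW'$.

\begin{defin}
   Let $\cJ \subset \cH(B_\tau)$ be the two-sided ideal generated by the modules of non-integral rank,
   and put $\oH(B_\tau)=\cH(B_\tau)/\cJ$. The \emph{twisted product} on $\oH(B_\tau)$ is
   $x*y=v^{\langle \rk x,\rk y \rangle}xy$.
\end{defin}

Note that $\cJ=0$ for $\tau=1$. The homomorphisms in our theorems refer to the twisted product,
but we mostly calculate with the untwisted one. The two products have the same graded subalgebras and graded ideals.

\begin{exa}\label{exa:fail}
   (i) Let $\sQ$ be $j \to i$ with $d_j=1$, $d_i=2$, so that $c_{ij}=-1$.
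   A locally free module of rank $2\alpha_i+\alpha_j$ is a vector $m \in R_i^2$, and there are three of them up to isomorphism:
   $m=0$, $m=(\epsilon,0)$, $m=(1,0)$. The numbers of their filtrations with factors
   $(E_i,E_i,E_j)$, $(E_i,E_j,E_i)$, $(E_j,E_i,E_i)$, read from the top, are the rows of
   \[
      \begin{pmatrix} q^2+q & 0 & 0 \\ q^2+q & q & 1 \\ q^2+q & q^2+q & q^2+q \end{pmatrix}.
   \]
   This matrix is invertible, so in $\cH(A)$ the elements $[E_i]$, $[E_j]$ satisfy no relation of this degree.

   (ii) For a single vertex of multiplicity $2$ we have $q[\kk][\kk]=[\kk \oplus \kk]+(q-1)[E]$.
   Hence $[\kk \oplus \kk]=(1-q)[E]$ in $\oH(A)$.
\end{exa}

For a word $\bi=(i_1,\dots,i_m)$ in $I$, let $\theta_\bi=\one_{S_{i_1}} \cdots \one_{S_{i_m}} \in \cH(A_1)$,
and let $\cC_1$ be the span of all $\theta_\bi$.
Green's bilinear form is defined by $([M] \mid [M'])=\delta_{[M],[M']}\lvert \Aut M \rvert$.
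It is positive definite on the real span of the $\theta_\bi$, and hence non-degenerate on $\cC_1$.

\begin{thm}[Ringel~\cite{Rin1}, Green~\cite{Gre}; see also \cite{SV,DX} for fixed $q$]\label{thm:RG}
   {\rm (i)} The map $u_i \mapsto [S_i]/(q_i-1)$ defines an isomorphism $U_v^+ \xrightarrow{\sim} (\cC_1,*)$.

   {\rm (ii)} For $x,y \in \cH(A_1)$ we have
   \begin{equation}\label{eq:green}
      (\theta_\bi \mid xy)=\sum q^{e}\,(\theta_{\bi'} \mid x)(\theta_{\bi''} \mid y).
   \end{equation}
   The sum is over the splittings of $\bi$ into two complementary subwords $\bi'$, $\bi''$,
   and the integer $e$ depends only on the splitting and on the form $\langle\ ,\ \rangle$.
\end{thm}

For $n \equiv 1 \pmod N$ the theorem also applies to $A_1 \otimes \kk_n$, with $q^n$ in place of $q$.

\subsection{Quantum Serre relations}

Define
\[
   \exp_i(x)=\sum_{m \geq 0}\frac{x^m}{(q_i-1)(q_i^2-1) \cdots (q_i^m-1)}.
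\]
By Euler's identity, its inverse is obtained by multiplying the $m$-th term by $(-1)^m q_i^{m(m-1)/2}$.

\begin{lem}\label{lem:exp}
   Let $\tau \in \{0,1\}$, let $\cW \subset \md B_\tau$ be a full subcategory closed under extensions, and let
   $\Phi \colon \md R_i \to \cW$ be an equivalence of exact categories.
   Suppose that $\rk \Phi(Y)$ is integral exactly when $d_i$ divides $\dim Y$.
   Then $\one_\cW=\exp_i([\Phi(R_i)])$ modulo $\cJ$.
\end{lem}

\begin{proof}
   Let $z_n$ be the part of $\one_\cW$ coming from $R_i$-modules of dimension $n$.
   Count the elements of such a module according to the submodule they generate.
   Since a cyclic module $C$ has $\lvert \Aut C \rvert$ generators, we obtain
   \[
      q^n z_n=\sum_C z_{n-\dim C}\,[\Phi(C)],
   \]
   where $C$ runs over the quotients of $R_i$. Modulo $\cJ$ only $C=0$ and $C=R_i$ remain, and $z_n=0$ unless $d_i \mid n$.
   Hence $(q_i^m-1)z_{md_i}=z_{(m-1)d_i}[\Phi(R_i)]$.
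\end{proof}

\begin{prop}\label{prop:serre}
   The elements $[E_i]$ of $(\oH(A),*)$ satisfy \eqref{eq:serre}.
   Hence the homomorphism $\Theta$ of Theorem~\ref{thm:A} exists.
\end{prop}

\begin{proof}
   Fix $i \neq j$ and put $c=-c_{ij}$, $x=[E_i]$, $y=[E_j]$.
   All arrows between $i$ and $j$ have the same direction.
   Taking $\kk$-duals reverses both the arrows and the twisted product, so we may assume that they go from $j$ to $i$.

   Let $\mathcal{X}$ be the class of modules $M$ supported on $\{i,j\}$ with $M_j \simeq R_j$,
   and let $\mathcal{Y} \subset \mathcal{X}$ consist of those generated by $M_j$.
   A module in $\mathcal{X}$ has a unique submodule supported at $i$ with quotient $E_j$,
   and a unique submodule in $\mathcal{Y}$ with quotient supported at $i$. By Lemma~\ref{lem:exp},
   \[
      \one_{E_j}\exp_i(x)=\one_{\mathcal{X}}=\exp_i(x)\,\one_{\mathcal{Y}} \quad \text{modulo } \cJ.
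   \]
   For $M \in \mathcal{Y}$, the space $M_i$ is a quotient of $\bigoplus_{h \colon j \to i}R_i \otimes_{R_h}R_j \simeq R_i^c$.
   Therefore $\exp_i(x)^{-1}y\exp_i(x)$ has no component of rank $(c+1)\alpha_i+\alpha_j$, that is,
   \begin{equation}\label{eq:untwisted}
      \sum_{m+n=c+1}(-1)^m q_i^{m(m-1)/2}\,v_i^{mn}\begin{bmatrix} m+n \\ m \end{bmatrix}_{v_i} x^m y x^n=0.
   \end{equation}
   Since $\langle \alpha_i,\alpha_j \rangle=0$ and $\langle \alpha_j,\alpha_i \rangle=-cd_i$, we have
   $x^m y x^n=v_i^{cn-c(c+1)/2}\,x^{*m}*y*x^{*n}$.
   The exponent $m(m-1)+mn+cn=c(c+1)$ does not depend on $m$, so \eqref{eq:untwisted} is equivalent to \eqref{eq:serre}.
\end{proof}

Note that the coefficients of \eqref{eq:untwisted} are polynomials in $q$ with integer coefficients.

\section{Specialization}\label{sec:sp}

In this section we construct linear forms on $\oH(B_0)$ from counting functions on $B_1$-modules,
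and use them to prove Theorem~\ref{thm:A}. From now on we assume \eqref{eq:ass}.

\subsection{Nearby cycles}

Fix a prime $\ell \nmid q$ and an isomorphism $\Ql \simeq \C$.
All schemes are separated and of finite type over $\kk$.
Let $K(Y)$ be the Grothendieck group of $D^b_c(Y,\Ql)$ tensored with $\Ql$,
and for $\cP \in K(Y)$ let $t_n(\cP) \colon Y(\kk_n) \to \C$ be the trace of the geometric Frobenius. We write
\[
   \cP \sim \cP' \quad \text{if} \quad t_n(\cP)=t_n(\cP') \ \text{ for all } n \equiv 1 \pmod N.
\]

By a \emph{family} we mean a scheme $Y$ over $\bbA^1=\spec\kk[\tau]$ together with a trivialization
$Y|_{\Gm} \simeq Y_1 \times \Gm$, where $Y_\tau$ denotes the fiber over $\tau$.
Products of families are taken over $\bbA^1$.
Let $\eta$ be the generic point of the henselization of $\bbA^1$ at $0$,
and fix a lift of the geometric Frobenius to the absolute Galois group of $\eta$.
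Given a complex $\cP$ on $Y_1$, pull it back to $Y_\eta \simeq Y_1 \times \eta$ and take nearby cycles.
The chosen lift makes the result into a complex $\Psi\cP$ on the $\kk$-scheme $Y_0$. Put
\[
   \sigma(\cP)=t_1(\Psi\cP) \colon Y_0(\kk) \to \C.
\]
We use the following known properties.
\begin{enumerate}
   \item[(N1)] $\Psi$ commutes with pull-back along smooth morphisms of families, and is the identity for $Y=\bbA^1$.
   \item[(N2)] $\Psi(\cP \boxtimes \cP') \simeq \Psi\cP \boxtimes \Psi\cP'$ (Gabber; see \cite[Th\'eor\`eme~4.7]{Ill}).
   In particular $\sigma(\cP(-1))=q\,\sigma(\cP)$.
   \item[(N3)] Let $\Gm$ act on an affine family $Y$ over $\bbA^1$, compatibly with the trivialization.
   Let $Y^0$ be the fixed scheme and $Y^+$ the attractor, with the natural maps
   $\mu \colon Y^+ \to Y$ and $\nu \colon Y^+ \to Y^0$, and put $\Res=\nu_!\mu^*$ on each fiber.
   Then $\Res\Psi\cP \simeq \Psi\Res\cP$ for $\Gm$-equivariant $\cP$.
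\end{enumerate}
Property (N3) is the corollary to \cite[Theorem~B]{Ric}. It is stated there for torsion coefficients.
We only apply it to $\cP=f_!\Ql$ with $f$ an equivariant morphism, where it follows by passing to the limit.

\begin{lem}\label{lem:sim}
   If $\cP \sim \cP'$ in $K(Y_1)$, then $\sigma(\cP)=\sigma(\cP')$.
\end{lem}

\begin{proof}
   We may assume $\cP'=0$. For an $N$-th root of unity $\zeta$, let $\mathcal{L}_\zeta$ be the rank one sheaf on $\spec\kk$
   on which the Frobenius acts by $\zeta$, and put $\widehat{\cP}=\sum_\zeta \zeta^{-1}\,\cP \otimes \mathcal{L}_\zeta$.
   Then $t_n(\widehat{\cP})=\sum_\zeta \zeta^{n-1}t_n(\cP)=0$ for \emph{every} $n \geq 1$.
   By the Chebotarev density theorem and the linear independence of irreducible characters,
   the map $(t_n)_{n \geq 1}$ is injective on $K(Y_1)$ (see \cite[Th\'eor\`eme~1.1.2]{Lau}).
   Hence $\widehat{\cP}=0$, and $N\sigma(\cP)=\sigma(\widehat{\cP})=0$ by (N1) and (N2).
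\end{proof}

\subsection{Specialization of counting functions}

For a dimension vector $\ba$, let $X_\ba \to \bbA^1$ be the affine scheme of matrix representations of $B_\tau$
of dimension $\ba$, and let $G_\ba$ be the product of general linear groups acting on it by conjugation.
Since the relations are homogeneous, $\Gm$ acts on $X_\ba$ by the \emph{scaling}
$\tau \mapsto c\tau$, $\epsilon_i \mapsto c^{N/d_i}\epsilon_i$.
This makes $X_\ba$ into a family with a $G_\ba$-equivariant trivialization.
We regard an invariant function on $X_{\ba,\tau}(\kk_n)$ as a linear form on $\cH(B_\tau \otimes \kk_n)$,
equal to zero in the other degrees.

Let $f \colon Z \to X_{\ba,1}$ be a $G_\ba$-equivariant morphism. Put
\[
   \cP_Z=f_!\Ql, \quad \varphi_{Z,n}=t_n(\cP_Z), \quad \psi_Z=\sigma(\cP_Z).
\]
Thus $\varphi_{Z,n}$ counts the $\kk_n$-points in the fibers of $f$.
Both functions are invariant, so $\psi_Z$ is a linear form on $\cH(B_0)$.

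A decomposition $\ba=\ba_1+\cdots+\ba_m$ gives a cocharacter of $G_\ba$ whose fixed scheme in $X_\ba$ is
$X_{\ba_1} \times \cdots \times X_{\ba_m}$ and whose attractor consists of the block triangular representations,
with the first block as the top quotient.
The representations with two given diagonal blocks $M$, $M'$ are the cocycles for $\Ext^1(M,M')$.
Counting coboundaries and iterating, we find
\[
   [M_1] \cdots [M_m]=q^{-u}\sum_{x \in \nu^{-1}(M_1,\dots,M_m)(\kk)}[x], \qquad u=\sum_{k<l}\ba_k \cdot \ba_l,
\]
where the dot is the standard inner product. Hence the trace formula and (N3) give
\begin{equation}\label{eq:res}
   \begin{aligned}
      \varphi_{Z,n}([M_1] \cdots [M_m])&=q^{-nu}\,t_n(\Res\cP_Z)(M_1,\dots,M_m),\\
      \psi_Z([M_1] \cdots [M_m])&=q^{-u}\,\sigma(\Res\cP_Z)(M_1,\dots,M_m),
   \end{aligned}
\end{equation}
for modules over $B_1 \otimes \kk_n$ and over $B_0$, respectively.

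\begin{defin}
   A $B_0$-module $E$ and a $B_1$-module $S$ of dimension $\ba$ form a \emph{smooth pair}
   if they lie in an open subscheme $U \subset X_\ba$, stable under scaling and smooth over $\bbA^1$,
   such that every point of $U_1(\kk_n)$ is isomorphic to $S \otimes \kk_n$ for all $n \equiv 1 \pmod N$.
\end{defin}

\begin{lem}\label{lem:pair}
   $(E_i,S_i)$ is a smooth pair.
\end{lem}

\begin{proof}
   Let $U$ be the locus where the $d_i \times d_i$ matrix $\epsilon_i$ has a cyclic vector.
   There $1,\epsilon_i,\dots,\epsilon_i^{d_i-1}$ are linearly independent at each point.
   So by the Cayley--Hamilton theorem, the first relation in \eqref{eq:family} says, scheme-theoretically,
   that the characteristic polynomial of $\epsilon_i$ is $\tau^N p_{d_i}(\tau^{-N/d_i}x)$.
   The characteristic polynomial is a smooth map on the space of cyclic matrices, and it determines the conjugacy class.
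\end{proof}

\begin{prop}\label{prop:sp}
   The linear form $\psi_Z$ has the following properties.

   {\rm (i)} It vanishes on $\cJ$.

   {\rm (ii)} If $(E^{(k)},S^{(k)})$, $k=1,\dots,m$, are smooth pairs, then
   \[
      \psi_Z([E^{(1)}] \cdots [E^{(m)}])=\varphi_{Z,1}([S^{(1)}] \cdots [S^{(m)}]).
   \]

   {\rm (iii)} Let $(E,S)$ be a smooth pair, $\mathbf{b}$ a dimension vector and $r \in \Z$.
   Suppose that for all $n \equiv 1 \pmod N$, the form $\varphi_{Z,n}$ vanishes on the two-sided ideal generated by the elements
   $[S \otimes \kk_n]y-q^{nr}y[S \otimes \kk_n]$ with $y$ of dimension $\mathbf{b}$.
   Then $\psi_Z$ vanishes on the two-sided ideal generated by the elements
   $[E]y-q^r y[E]$ with $y$ of dimension $\mathbf{b}$.
\end{prop}

\begin{proof}
   In each case we use \eqref{eq:res} and Lemma~\ref{lem:sim}.

   (i) The ideal $\cJ$ is spanned by products $[M_1][M_2][M_3]$ with $M_2$ of non-integral rank.
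   If $\ba_2$ is the dimension vector of $M_2$, then $X_{\ba_2,1}(\kk_n)$ is empty for all $n \equiv 1 \pmod N$.
   Hence $\Res\cP_Z \sim 0$, and so $\sigma(\Res\cP_Z)=0$.

   (ii) Let $U$ be the product of the open subschemes attached to the pairs. It is a smooth family.
   For $n \equiv 1 \pmod N$ the function $t_n(\Res\cP_Z)$ is constant on $U_1(\kk_n)$.
   Hence on $U_1$, the complex $\Res\cP_Z$ is equivalent under $\sim$ to the pull-back from $\spec\kk$
   of its stalk at the point $(S^{(1)},\dots,S^{(m)})$.
   By (N1), $\sigma(\Res\cP_Z)$ is then constant on $U_0(\kk)$, with value $t_1(\Res\cP_Z)(S^{(1)},\dots,S^{(m)})$.

   (iii) Take $B_0$-modules $M_1,M_2,M_3$, with $M_2$ of dimension $\mathbf{b}$.
   Let $\Res$ and $\Res'$ be the restrictions corresponding to the orders $(M_1,E,M_2,M_3)$ and $(M_1,M_2,E,M_3)$.
   After exchanging two factors they take values on the same product, and they have the same exponent $u$.
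   Replace the factor containing $E$ by the open subscheme attached to $(E,S)$.
   On the resulting family the assumption says that $\Res\cP_Z \sim (\Res'\cP_Z)(-r)$.
   Hence $\psi_Z([M_1][E][M_2][M_3])=q^r\psi_Z([M_1][M_2][E][M_3])$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

For a word $\bi=(i_1,\dots,i_m)$, let $Z_\bi$ be the scheme of representations of $A_1$
equipped with a flag of subrepresentations whose factors, read from the top,
have dimension vectors $d_{i_1}\alpha_{i_1},\dots,d_{i_m}\alpha_{i_m}$.
We write $\cP_\bi$, $\varphi_{\bi,n}$, $\psi_\bi$ for the objects attached to $Z_\bi$.
For $n \equiv 1 \pmod N$, the only module over $A_1 \otimes \kk_n$ of dimension $d_i\alpha_i$ is $S_i \otimes \kk_n$.
Hence $\varphi_{\bi,n}$ is the linear form $(\theta_\bi \mid -)$ on $\cH(A_1 \otimes \kk_n)$.

By Theorem~\ref{thm:RG}~(i), the linear relations among the $\theta_\bi$ are spanned by the untwisted Serre relations
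(\eqref{eq:untwisted} or its opposite), multiplied on both sides by words.
Such a relation has the form $\sum_\bi c_\bi(q)\theta_\bi=0$ with polynomials $c_\bi$,
and it holds over $\kk_n$ with $q$ replaced by $q^n$.
Reading $q$ as the Tate twist $(-1)$, we obtain $\sum_\bi c_\bi\,\cP_\bi \sim 0$,
and Lemma~\ref{lem:sim} gives $\sum_\bi c_\bi(q)\psi_\bi=0$.
Thus the $\psi_\bi$ satisfy all linear relations satisfied by the $\theta_\bi$.
They vanish on $\cJ$ by Proposition~\ref{prop:sp}~(i), and Green's form is non-degenerate on $\cC_1$.
So there is a unique graded linear map
\[
   \pi \colon \oH(A) \to \cC_1 \quad \text{such that} \quad (\theta_\bi \mid \pi(x))=\psi_\bi(x) \ \text{ for all } \bi.
\]

We show that $\pi$ is multiplicative. Take homogeneous elements $x,y \in \oH(A)$, and consider the restriction
corresponding to their dimension vectors. By \eqref{eq:res}, formula \eqref{eq:green} over the fields $\kk_n$ means that
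\[
   \Res\cP_\bi \sim \sum(\cP_{\bi'} \boxtimes \cP_{\bi''})(-e-u),
\]
where the sum is over the splittings whose subwords have the degrees of $x$ and $y$.
By Lemma~\ref{lem:sim}, (N2) and \eqref{eq:res}, and then \eqref{eq:green} again,
\[
   (\theta_\bi \mid \pi(xy))=\psi_\bi(xy)=\sum q^e\,\psi_{\bi'}(x)\psi_{\bi''}(y)=(\theta_\bi \mid \pi(x)\pi(y)).
\]
Hence $\pi(xy)=\pi(x)\pi(y)$. Clearly $\pi(1)=1$, and since $\pi$ is graded it also preserves the twisted products.

By Lemma~\ref{lem:pair} and Proposition~\ref{prop:sp}~(ii) we have $\pi([E_i])=[S_i]$.
Therefore $\pi \circ \Theta$ is the isomorphism $U_v^+ \simeq \cC_1$ of Theorem~\ref{thm:RG}~(i),
which proves Theorem~\ref{thm:A}. \qed

\medskip

The locally free modules are closed under extensions, so they span a subalgebra of $\cH(A)$. This gives the following.

\begin{cor}
   The twisted Hall algebra of locally free $A$-modules maps onto $U_v^+$, with $[E_i] \mapsto (q_i-1)u_i$.
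   On the subalgebra generated by the $[E_i]$, the kernel is the ideal generated by the quantum Serre elements.
\end{cor}

\begin{rem}\label{rem:generic}
   Proposition~\ref{prop:serre} does not use \eqref{eq:ass}. We do not know whether $\Theta$ is injective without it.
   The generic statement, however, holds for every $(\sQ,\bd)$.
   In the product of the algebras $\oH(A)$ over all prime powers $q$, let $\mathbf{v}=(\sqrt{q})_q$ and consider the
   $\Q[\mathbf{v}^{\pm1}]$-subalgebra generated by the elements $([E_i]/(q_i-1))_q$.
   It is a quotient of the $\Q[\mathbf{v}^{\pm1}]$-algebra defined by \eqref{eq:serre},
   whose graded pieces are finitely generated modules.
   By Theorem~\ref{thm:A} an element of the kernel vanishes at infinitely many values of $\mathbf{v}$, so it is torsion.
   Thus over $\Q(\mathbf{v})$ this subalgebra becomes the generic quantum group $U_{\mathbf{v}}^+$.
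\end{rem}

\section{Reflection functors}\label{sec:refl}

In this section we prove Theorem~\ref{thm:B}. We treat $A_0$ and $A_1$ at the same time;
in both cases the rings $R_i$ are local and self-injective.
For $\tau \in \{0,1\}$ we write $A_\tau(\sQ)$ to indicate the orientation.

\subsection{Reflection functors}

We recall the functors of \cite{DR,GLS1}. Let $i$ be a sink of $\sQ$, and let $s_i\sQ$ be obtained by reversing the arrows at $i$.
For an $A_\tau(\sQ)$-module $M$, the arrows ending at $i$ amount to an $R_i$-linear map
\[
   M_{\mathrm{in}} \colon \widetilde{M}_i \to M_i, \qquad \widetilde{M}_i=\bigoplus_{t(h)=i}R_i \otimes_{R_h}M_{s(h)}.
\]
The ring $R_i$ is a quotient of $R_h[x]$ by a monic polynomial, so it is free over $R_h$, and taking the top coefficient gives
$R_i \simeq \Hom_{R_h}(R_i,R_h)$. Hence for an $A_\tau(s_i\sQ)$-module $M$, the reversed arrows amount to an $R_i$-linear map
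$M_{\mathrm{out}} \colon M_i \to \widetilde{M}_i$.
The functor $F_i^+$ replaces $M_i$ by the kernel of $M_{\mathrm{in}}$, and $F_i^-$ replaces it by the cokernel of $M_{\mathrm{out}}$.

Let $\cT_i$ be the category of modules with $M_{\mathrm{in}}$ surjective, and $\cT_i'$ that of modules with $M_{\mathrm{out}}$ injective.
Both are closed under extensions, and $\cT_i'$ is closed under submodules.
By the snake lemma, $F_i^\pm$ are mutually inverse exact equivalences between $\cT_i$ and $\cT_i'$.
They act on ranks by $s_i$.

A reduced expression $s_{i_1} \cdots s_{i_r}$ is \emph{adapted} to $\sQ$ if each $i_k$ is a sink of
$\sQ_k=s_{i_{k-1}} \cdots s_{i_1}\sQ$. Fix one, and put
\[
   w_k=s_{i_1} \cdots s_{i_k}, \quad \beta_k=w_{k-1}(\alpha_{i_k}), \quad \Phi_k=F_{i_k}^+ \cdots F_{i_1}^+.
\]
The $\beta_k$ are positive roots. Starting from $\cU_0=\md A_\tau(\sQ)$, define
\[
   \cU_k=\{\,M \in \cU_{k-1} \mid \Phi_{k-1}M \in \cT_{i_k}\,\}, \quad
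   \cW_k=\{\,M \in \cU_{k-1} \mid \Phi_{k-1}M \text{ is supported at } i_k\,\}.
\]
These categories are closed under extensions, and $\Phi_k$ is an exact equivalence from $\cU_k$ onto
a subcategory $\cV_k \subset \md A_\tau(\sQ_{k+1})$ closed under extensions. Explicitly, $\cV_0=\cU_0$ and
\[
   \cV_k=\{\,M \in \cT_{i_k}' \mid F_{i_k}^-M \in \cV_{k-1}\,\}.
\]

\begin{lem}\label{lem:V}
   {\rm (i)} The kernel of a surjection between objects of $\cV_k$ lies in $\cV_k$.

   {\rm (ii)} Every $A_\tau(\sQ_k)$-module supported at $i_k$ lies in $\cV_{k-1}$.
\end{lem}

\begin{proof}
   (i) The kernel lies in $\cT_{i_k}'$. Apply $F_{i_k}^-$ to the short exact sequence and use induction on $k$.

   (ii) Put $R=R_{i_k}$ and regard $R$-modules as modules supported at $i_k$.
   The ring $R$ acts on $L=F_{i_1}^- \cdots F_{i_{k-1}}^-(R)$ by functoriality.
   We prove (ii) by induction on $k$, together with the following:
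   $L$ is locally free, each $L_j$ is free over $R$, and
   $F_{i_1}^- \cdots F_{i_{k-1}}^-(Y) \simeq L \otimes_R Y$ for every $R$-module $Y$.
   The case $k=1$ is trivial.

   Let $k>1$, $i=i_1$ and $M=F_{i_2}^- \cdots F_{i_{k-1}}^-(R)$.
   By the induction hypothesis for $\sQ_2$, the module $M$ is locally free of rank $s_i(\beta_k)$,
   and $\Ext^1(M,M) \simeq \Ext^1(R,R)=0$.
   The module structures on the given $R_j$-modules $M_j$ form a vector space,
   in which the normal space to the orbit of $M$ embeds into $\Ext^1(M,M)$. So this orbit is dense.
   The $i$-th coordinate of $\beta_k$ is non-negative, which means that
   the rank of the free $R_i$-module $M_i$ is at most that of $\widetilde{M}_i$.
   Hence the injectivity of $M_{\mathrm{out}}$ is a non-empty invariant open condition, and so it holds for $M$.

   Now $M_{\mathrm{out}}$ is an injection between free modules both over $R_i$ and over $R$, and hence splits over each of these rings.
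   Its cokernel is therefore free over both, and $M_{\mathrm{out}} \otimes_R Y$ is injective
   with cokernel $L_i \otimes_R Y$. This completes the induction.
\end{proof}

\begin{cor}\label{cor:fact}
   The functor $\Phi_{k-1}$ gives an exact equivalence $\cW_k \simeq \md R_{i_k}$, and
   $\one_{\cU_{k-1}}=\one_{\cW_k}\one_{\cU_k}$.
\end{cor}

\begin{proof}
   The first assertion is Lemma~\ref{lem:V}~(ii).
   A module $M \in \cV_{k-1}$ has a unique submodule $M' \in \cT_{i_k}$ with $M/M'$ supported at $i_k$,
   obtained by replacing $M_{i_k}$ by the image of $M_{\mathrm{in}}$.
   By Lemma~\ref{lem:V}, both $M/M'$ and $M'$ lie in $\cV_{k-1}$.
   Transporting this to $\cU_{k-1}$ gives the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $M_k$ (for $\tau=0$) and $M_k'$ (for $\tau=1$) be the objects of $\cW_k$ corresponding to $R_{i_k}$.
They have rank $\beta_k$. Recall that $\pi$ restricts to an isomorphism $\Theta(U_v^+) \simeq \cC_1$.
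Let us say that a series defined for both $\tau=0$ and $\tau=1$ is \emph{good} if
each homogeneous component of the first lies in $\Theta(U_v^+) \subset \oH(A)$
and is sent by $\pi$ to the corresponding component of the second.

Since $\sQ$ has no oriented cycles, every module has a unique filtration with one factor supported at each vertex,
in a suitable fixed order. So by Lemma~\ref{lem:exp}, $\one_{\cU_0}$ is an ordered product of the series
$\exp_i([E_i])$ for $\tau=0$ and $\exp_i([S_i])$ for $\tau=1$. Hence it is good.

Suppose that $\one_{\cU_{k-1}}$ is good. For $0 \neq \gamma \in \Z_{\geq 0}^I$, Corollary~\ref{cor:fact} gives, modulo $\cJ$,
\[
   (\one_{\cU_{k-1}})_\gamma=(\one_{\cW_k})_\gamma+(\one_{\cU_k})_\gamma
   +\sum_{\substack{\gamma'+\gamma''=\gamma \\ \gamma',\gamma'' \neq 0}}(\one_{\cW_k})_{\gamma'}(\one_{\cU_k})_{\gamma''}.
\]
The ranks occurring in $\cW_k$ are multiples of $\beta_k$. Those occurring in $\cU_k$ lie in $w_k(\Q_{\geq 0}^I)$,
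which contains no positive multiple of $\beta_k=-w_k(\alpha_{i_k})$.
So one of the first two terms on the right is zero, the same one for both values of $\tau$.
By induction on $\gamma$, both $\one_{\cW_k}$ and $\one_{\cU_k}$ are good.

Since $w_{k-1}$ preserves $\Z^I$, Lemma~\ref{lem:exp} applies to $\cW_k$. Taking the component of rank $\beta_k$, we obtain
\[
   [M_k] \in \Theta(U_v^+), \quad \pi([M_k])=[M_k'].
\]
The module $\Phi_{k-1}M_k=E_{i_k}$ is projective, because $i_k$ is a sink of $\sQ_k$.
Thus for $k \leq l$ we have $\Ext^1(M_k,M_l)=0$ and $\Hom(M_k,M_l) \simeq (\Phi_{k-1}M_l)_{i_k}$,
whose dimension is determined by $w_{k-1}^{-1}(\beta_l)$. The same is true for the $M_k'$. Hence
\[
   [M_1]^{a_1} \cdots [M_r]^{a_r}=q^{-c}\Bigl[\bigoplus_k M_k^{\oplus a_k}\Bigr], \quad
   [M_1']^{a_1} \cdots [M_r']^{a_r}=q^{-c}\Bigl[\bigoplus_k (M_k')^{\oplus a_k}\Bigr]
\]
with the same integer $c$. So $[\bigoplus_k M_k^{\oplus a_k}]$ lies in $\Theta(U_v^+)$ and
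$\pi$ sends it to $[\bigoplus_k (M_k')^{\oplus a_k}]$.

If $\bC$ is of finite type and $w_r$ is the longest element, then the $\beta_k$ are all the positive roots,
and the $M_k'$ are all the indecomposable $A_1$-modules by \cite{DR}.
Their direct sums form a basis of $\cH(A_1)=\cC_1$, which by \cite{Rin2} is a PBW basis of $U_v^+$ up to scalars. \qed

\section{Periodic complexes}\label{sec:cx}

In this section we prove Theorem~\ref{thm:C}.

\subsection{The algebra $\cD(A)$}

For a module $X$ and $\delta \in \{0,1\}$, let $C_X^\delta$ be the complex $X$ concentrated in degree $\delta$,
and let $K_X^\delta$ be the complex with both components $X$, with $\partial^\delta$ the identity and the other differential zero.
The \emph{weight} of a complex is $\wt M=\rk M^0-\rk M^1$. Put
\[
   e_i=[C_{E_i}^0], \quad f_i=[C_{E_i}^1], \quad \kappa_i=[K_{E_i}^1], \quad \kappa_i'=[K_{E_i}^0].
\]

\begin{defin}\label{def:D}
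   Let $\cB$ be the quotient of $(\oH(\tA_0),*)$ by the relations
   \begin{equation}\label{eq:central}
      \kappa_i*y=v^{(\alpha_i,\wt y)}\,y*\kappa_i, \quad \kappa_i'*y=v^{-(\alpha_i,\wt y)}\,y*\kappa_i'
      \quad (i \in I,\ y \text{ homogeneous}).
   \end{equation}
   We define $\cD(A)$ to be the quotient of $\cB$ by the relations $\kappa_i*\kappa_i'=1$ ($i \in I$).
\end{defin}

\begin{prop}\label{prop:hom}
   There is an algebra homomorphism
   \[
      U_v \to \cD(A); \quad u_i^+ \mapsto \frac{e_i}{q_i-1}, \quad u_i^- \mapsto -\frac{v_i f_i}{q_i-1}, \quad K_i \mapsto \kappa_i.
   \]
\end{prop}

\begin{proof}
   The functors $C^0$, $C^1$ induce homomorphisms $\oH(A) \to \oH(\tA_0)$,
   so the Serre relations follow from Proposition~\ref{prop:serre}.
   The relations for the $K_i$ follow from Definition~\ref{def:D}.
   The twist is trivial on products of $e_i$ and $f_j$.
   If $i \neq j$, then $e_if_j=[C_{E_i}^0 \oplus C_{E_j}^1]=f_je_i$, since there are no non-zero maps between $E_i$ and $E_j$.

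   A complex $M$ supported at $i$ has a unique filtration whose factors, read from the top, have the form
   $C_X^0$, $K_Y^1$, $C_Z^1$, namely
   \[
      M \supset (\operatorname{Im}\partial^1,M^1) \supset (0,\operatorname{Ker}\partial^1) \supset 0.
   \]
   The same is true with the degrees exchanged. Applying Lemma~\ref{lem:exp} to the functors $C^\delta$ and $K^\delta$, we obtain
   \[
      \exp_i(e_i)\exp_i(\kappa_i)\exp_i(f_i)=\exp_i(f_i)\exp_i(\kappa_i')\exp_i(e_i) \quad \text{modulo } \cJ.
   \]
   The component of rank $(\alpha_i,\alpha_i)$ reads $e_if_i-f_ie_i=(q_i-1)(\kappa_i'-\kappa_i)$,
   which is the remaining relation.
\end{proof}

\subsection{Complexes over the species}

The \emph{type} of a complex of $A_1$-modules consists of the isomorphism classes of its two homology modules
and the dimension vectors of the images of its two differentials.
Let $\cI \subset \cH(\tA_1)$ be spanned by the differences $[M]-[M']$ of complexes of the same type.
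The next lemma belongs to the theory of semi-derived Hall algebras of Gorsky~\cite{Gor} and Lu--Peng~\cite{LP}.
We include a proof, which also applies over $\kk_n$.

\begin{lem}\label{lem:LP}
   The subspace $\cI$ is a two-sided ideal.
   In $\cH(\tA_1)/\cI$, the classes $[K_{S_i}^1]$, $[K_{S_i}^0]$ satisfy \eqref{eq:central} in place of $\kappa_i$, $\kappa_i'$, and the elements
   \begin{equation}\label{eq:basis}
      [C_X^0][C_Y^1]\prod_i [K_{S_i}^1]^{a_i}\prod_i [K_{S_i}^0]^{b_i},
   \end{equation}
   indexed by isomorphism classes of modules $X$, $Y$ and by $a,b \in \Z_{\geq 0}^I$, are linearly independent.
\end{lem}

\begin{proof}
   An extension of two complexes, one of which is acyclic, has the same type as their direct sum.
   Indeed, the homology is the same. At each vertex the ranks of the two differentials can only increase
   in an extension, while their sum is determined by the homology.
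   Also, for acyclic $K$, the operation $[L] \mapsto [L \oplus K]$ induces an injective linear map on $\cH(\tA_1)/\cI$,
   which depends only on the type of $K$.

   We claim that $[M][M']$ modulo $\cI$ depends only on the type of $M$.
   Since $A_1$ is hereditary, minimal projective resolutions of the homology modules of $M$ form a complex $P_H$
   with a quasi-isomorphism $P_H \to M$.
   Add a projective object $P'$ of $\md\tA_1$ to obtain a surjection $P=P_H \oplus P' \to M$.
   Its kernel $K$ is an acyclic complex of projective modules.
   So $K$, like $P'$, has the form $K_T^0 \oplus K_{T'}^1$ with $T$, $T'$ projective, and is a projective object.
   We have an exact sequence
   \[
      0 \to \Hom(M,M') \to \Hom(P,M') \to \Hom(K,M') \to \Ext^1(M,M') \to \Ext^1(P,M') \to 0.
   \]
   The last map replaces the middle term of an extension by an extension of it by $K$. Hence, modulo $\cI$,
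   \[
      ([M][M']) \oplus K=\lvert \Hom(K,M') \rvert\,[P][M']
      =\frac{\lvert \Hom(K,M') \rvert}{\lvert \Hom(P',M') \rvert}\,([P_H][M']) \oplus P'.
   \]
   The ratio depends only on $M'$ and on the difference of the types of $K$ and $P'$.
   This difference and $P_H$ are determined by the type of $M$, which proves the claim.
   By $\kk$-duality the same holds for $M'$, so $\cI$ is an ideal.

   The exact functor $X \mapsto K_X^1$ is left adjoint to $M \mapsto M^1$ and right adjoint to $M \mapsto M^0$. Hence, modulo $\cI$,
   \[
      [K_X^1][M]=q^{-\langle \rk X,\rk M^1 \rangle}[K_X^1 \oplus M], \quad
      [M][K_X^1]=q^{-\langle \rk M^0,\rk X \rangle}[K_X^1 \oplus M],
   \]
   and similarly for $K_X^0$ with the degrees exchanged. After twisting, this gives \eqref{eq:central}.
   Finally, $[C_X^0][C_Y^1]$ is the sum over $g \in \Hom(X,Y)$ of the complexes with $\partial^0=g$, $\partial^1=0$.
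   So \eqref{eq:basis} is a non-zero multiple of the type with homology $(X,Y)$ and with differentials $\partial^1$, $\partial^0$ of ranks $a$, $b$,
   plus types with homology of smaller dimension. This proves the linear independence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

The pairs $(C_{E_i}^\delta,C_{S_i}^\delta)$ are smooth by Lemma~\ref{lem:pair}.
So are the pairs $(K_{E_i}^\delta,K_{S_i}^\delta)$: the open subscheme where $\partial^\delta$ is invertible and $\epsilon_i$ is cyclic
on $M^0$ is the product of $\GL_{d_i}$ with the scheme $U$ of that lemma.

Fix a type of complexes over $A_1$, and let $Z \subset X_{\ba,1}$ be the locus of complexes of that type.
It is $G_\ba$-stable. It is locally closed, because the homology forms a flat family of modules on the locus where the
differentials have fixed ranks, and orbits are locally closed.
By the Noether--Deuring theorem, $\varphi_{Z,n}$ is the characteristic function of the corresponding type over $\kk_n$.
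It therefore vanishes on the ideal $\cI$ over $\kk_n$.
In terms of the untwisted product, each relation \eqref{eq:central} has the form considered in Proposition~\ref{prop:sp}~(iii),
with an integer $r$ depending only on ranks.
So Lemma~\ref{lem:LP} and Proposition~\ref{prop:sp}~(i), (iii) show that $\psi_Z$ descends to a linear form on $\cB$.

The forms $\varphi_{Z,1}$ separate the points of $\cH(\tA_1)/\cI$.
Hence by Proposition~\ref{prop:sp}~(ii), every linear relation in $\cB$ among monomials in $e_i,f_i,\kappa_i,\kappa_i'$
remains true in $\cH(\tA_1)/\cI$ when $E_i$ is replaced by $S_i$.
Choose a set of words whose monomials form a basis of $U_v^+$.
By Theorem~\ref{thm:RG}~(i) and Lemma~\ref{lem:LP}, the monomials
\begin{equation}\label{eq:mon}
   e_\bi*f_{\mathbf{j}}*\kappa^a*(\kappa')^b \quad (\bi,\mathbf{j} \text{ in this set},\ a,b \in \Z_{\geq 0}^I)
\end{equation}
are linearly independent in $\cB$.

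It remains to pass from $\cB$ to $\cD(A)$.
The algebra $\cB$ is graded by $\Gamma=\Z^I \times \Z^I$.
The elements $z_i=\kappa_i*\kappa_i'$ are central, and their degrees form a basis of a subgroup $\Gamma' \subset \Gamma$.
Thus $\cD(A)$ is graded by $\Gamma/\Gamma'$. The localization $\cB[z_i^{-1}]$ is freely generated over $\C[z_i^{\pm1}]$
by its components in a set of representatives of $\Gamma/\Gamma'$.
Hence a homogeneous element of $\cB$ vanishes in $\cD(A)$ only if it is killed by a monomial in the $z_i$.

The algebra $U_v$ is spanned by the elements $u_\bi^+u_{\mathbf{j}}^-K^\lambda$ with $\bi,\mathbf{j}$ as above and $\lambda \in \Z^I$.
Suppose that a linear combination of them is sent to zero by the homomorphism of Proposition~\ref{prop:hom}.
We may assume that the images of all its terms have the same degree in $\Gamma/\Gamma'$.
Writing each $\lambda$ as $a-b$ with suitably large $a$ and $b$, we lift the combination to a $\Gamma$-homogeneous combination
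of distinct monomials \eqref{eq:mon}. The latter is killed by a monomial in the $z_i$.
Multiplication by such a monomial only shifts $a$ and $b$, so all coefficients are zero.
Thus $U_v \to \cD(A)$ is injective. \qed

\end{document}
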